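\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the strong asymptotics for Jacobi polynomials
with varying nonstandard parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuijlaars and
Mart\'{\i}nez-Finkelshtein on the strong asymptotics of the monic Jacobi
polynomials $\widehat P_n^{(An,Bn)}$ for $A>-1$, $B>-1$, $A+B<-1$, with the
same uniformity in the variable and in the parameters. One integral
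inequality gives the behavior of the three recessive solutions of the
Jacobi differential equation. The coefficients of the polynomial with
respect to these solutions are then found exactly, by the law of sines,
from the fact that the polynomial is real on the real line. The Airy
asymptotics at the branch points follows by the maximum principle.
\end{abstract}

\section{Introduction}

This paper concerns the Jacobi polynomials $P_n^{(An,Bn)}$ as $n\to\infty$,
in the range
\begin{equation}\label{range}
 -1<A<0,\qquad -1<B<0,\qquad -2<A+B<-1 .
\end{equation}
Their strong asymptotics in the complex plane was found by Kuijlaars and
Mart\'{\i}nez-Finkelshtein \cite[Theorem 2.6]{KM}. The formula has two terms,
whose coefficients are quotients of $\sin(An\pi)$, $\sin(Bn\pi)$ and
$\sin((A+B)n\pi)$. These quotients can be exponentially large or small,
which explains why the zeros are so sensitive to the distance from the
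parameters to the integers. Our aim is a simpler proof of this formula.

Two earlier proofs are known to us. The original one starts from
non-Hermitian orthogonality and applies the Deift--Zhou method to a matrix
Riemann--Hilbert problem. It needs an equilibrium measure, a chain of
transformations, Airy parametrices and a small-norm theorem. The same method
has been used for other ranges of the parameters \cite{MO,WZ}. The second
proof, by Aoki, Takahashi and Tanda \cite{ATT1}, is the closest to ours, since
it also works with the differential equation. It uses exact WKB analysis, and
applies separately established relations between the hypergeometric function
and Borel sums of WKB solutions \cite{ATT2}. It also yields expansions to all
orders, which we do not pursue.

The proof given here rests on two observations. First, the Jacobi equation
is equivalent to a system $u'=nM(z)u$ in which $M$ is real on the real line
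and does not depend on $n$. The amplitudes in the asymptotic formula are the
entries of the eigenvectors of $M$, and one estimate controls the solutions
that are recessive at $1$, $-1$ and $\infty$. Second, no connection formula
has to be known in advance. After normalization, the polynomial is described
by two numbers with sum $1$. Its reality on $(1,\infty)$ and on $(-\infty,-1)$
puts each of them on a known line through the origin, and this determines
both. Thus the main theorem needs no Riemann--Hilbert problem, no Borel
summation, and no Airy or gamma function. Integer values of $An$ or $Bn$
require no separate argument.

The tools are classical. It is already remarked in \cite[Remark 2.9]{KM} that
the two terms are Liouville--Green approximations, and our estimate is of the
type developed by Olver \cite[Chapter 6]{Olver}. Recessive solutions at the
poles and their determinants are standard in complex WKB analysis; see
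\cite{Fedoryuk,GMN}. That ratios of hypergeometric connection coefficients are
determined by the local exponents goes back to Riemann \cite{Riemann}.
Building a quadratic differential by gluing strips is also standard
\cite{Strebel}. Airy approximations are obtained from Liouville--Green
approximations on a surrounding loop in \cite{DGS}, and a similar matching
occurs in \cite{KM}. No result of \cite{KM,ATT1,ATT2} is used below.

Section 2 states the results, and Section 3 proves the two geometric lemmas.
The system is derived in Section 4 and its recessive solutions are estimated
in Section 5. The theorems are proved in Section 6.

\section{Statement of results}

\subsection{Geometry}

Assume \eqref{range} and put
\[
 \zeta_\pm=x_0\pm iy_0
 =\frac{B^2-A^2\pm4i\sqrt{(A+1)(B+1)(-A-B-1)}}{(A+B+2)^2},
 \qquad R(z)^2=(z-\zeta_+)(z-\zeta_-).
\]
Equivalently, $y_0>0$ and
\begin{equation}\label{Rsq}
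 (A+B+2)^2R(z)^2=\bigl((A+B)z+A-B\bigr)^2+4(A+B+1)(z^2-1).
\end{equation}
To the points $p=1,-1,\infty$ we attach local coordinates $t_{\pm1}=z\mp1$,
$t_\infty=1/z$ and exponents
\[
 \lambda_1=-\frac A2,\qquad \lambda_{-1}=-\frac B2,\qquad
 \lambda_\infty=\frac{A+B+2}2,
\]
all of which lie in $(0,\frac12)$. To the intervals $J_L=(-\infty,-1)$,
$J_C=(-1,1)$, $J_R=(1,\infty)$ we attach the positive numbers
\[
 h_L=\frac\pi2(1+A),\qquad h_C=\frac\pi2(-1-A-B),\qquad h_R=\frac\pi2(1+B).
\]

On $H=\{\Im z\le0\}\setminus\{-1,1\}$ the integral
\begin{equation}\label{phi}
 \phi(z)=\lambda_\infty\int_{\zeta_-}^z\frac{R(t)}{t^2-1}\,dt
\end{equation}
is defined up to sign. Let $\Gamma$ consist of the points of $H$ where $\phi$
is purely imaginary, together with their complex conjugates. Define
$\Gamma^\perp$ in the same way from the points where $\phi$ is real. These are
the critical trajectories and orthogonal trajectories of \cite{KM}.

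\begin{lemma}\label{arcs}
The set $\Gamma$ consists of three arcs $\Gamma_L,\Gamma_C,\Gamma_R$ from
$\zeta_-$ to $\zeta_+$. The arc $\Gamma_j$ crosses the real line once, in
$J_j$. The set $\Gamma^\perp$ consists of six arcs $\gamma_p^\pm$ from
$\zeta_\pm$ to $p\in\{1,-1,\infty\}$. Together these arcs cut the plane into
six domains, each symmetric about the real line and meeting it in an interval.
\end{lemma}

Number the domains I to VI in the order of these intervals, from left to right.
From now on $R$ is the branch in $\C\setminus\Gamma_C$ with $R(z)\sim z$ at
infinity, and the path in \eqref{phi} avoids
$\Gamma_C\cup\gamma_1^+\cup\gamma_{-1}^+\cup\gamma_\infty^+$.

\begin{lemma}\label{strips}
The function $\phi$ maps the lower halves of the six domains conformally onto
the following half-strips.
\[
\begin{array}{c|cccccc}
 &\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}\\ \hline
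 \Re\phi&>0&<0&<0&<0&<0&>0\\
 \Im\phi&(-h_L,0)&(-h_L,0)&(0,h_C)&(-h_C,0)&(0,h_R)&(0,h_R)
\end{array}
\]
The real $z$-axis corresponds to the sides $|\Im\phi|=h_j$. The functions
$\phi-\lambda_{\pm1}\log t_{\pm1}$ and $\phi+\lambda_\infty\log t_\infty$ extend
analytically from $H$ to $\pm1$ and $\infty$, respectively.
\end{lemma}

\subsection{Asymptotics away from the branch points}

Define $c$ by $\phi(z)=\lambda_\infty\log z+c+O(1/z)$ as $z\to+\infty$, and put
\[
 W(z)=e^{-nc}(z-1)^{-An/2}(z+1)^{-Bn/2}.
\]
The powers of $z\mp1$ are positive for $z>1$ and have their cuts on
$\gamma_{\pm1}^+\cup\gamma_\infty^+$. Let $\theta$ be the analytic function on
$\C\setminus\Gamma_C$ with
\[
 e^{i\theta(z)}=\frac{z-\zeta_-}{R(z)}
 =\Bigl(\frac{z-\zeta_-}{z-\zeta_+}\Bigr)^{1/2},\qquad \theta(\infty)=0 .
\]
The amplitudes of \cite{KM} are then $N_{11}=\cos(\theta/2)$ and
$N_{12}=\sin(\theta/2)$. We always assume $(A+B)n\notin\Z$, and we set
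\begin{equation}\label{XY}
 X=e^{Bn\pi i}\frac{\sin(An\pi)}{\sin((A+B)n\pi)},\qquad
 Y=e^{-An\pi i}\frac{\sin(Bn\pi)}{\sin((A+B)n\pi)} .
\end{equation}
The leading coefficient $2^{-n}\binom{2n+An+Bn}{n}$ of $P_n^{(An,Bn)}$ is then
nonzero. The monic polynomial $\widehat P_n=\widehat P_n^{(An,Bn)}$ has real
coefficients.

\begin{theorem}[{\cite[Theorem 2.6]{KM}}]\label{main}
As $n\to\infty$,
\begin{equation}\label{formula}
 \widehat P_n=W\Bigl[b_+e^{n\phi}N_{11}\bigl(1+O(1/n)\bigr)
 +b_-e^{-n\phi}N_{12}\bigl(1+O(1/n)\bigr)\Bigr],
\end{equation}
where
\[
 (b_+,b_-)=\begin{cases}
 (1,-Y)&\text{in domains I and II},\\
 (X,-Y)&\text{in domain III},\\
 (Y,X)&\text{in domain IV},\\
 (1,X)&\text{in domains V and VI}.
 \end{cases}
\]
For each $\delta>0$ and each compact subset $\mathcal K$ of the region
\eqref{range}, the $O$-terms are uniform for $(A,B)\in\mathcal K$, for $n$ with
$(A+B)n\notin\Z$, and for all $z$ in the indicated domains with
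$|z-\zeta_\pm|\ge\delta$.
\end{theorem}

In particular, the estimates hold up to the boundaries of the domains,
including the points $\pm1$ and $\infty$.

\subsection{Asymptotics near the branch points}

With little extra work we also obtain the companion result at $\zeta_-$. The
one at $\zeta_+$ follows from it by conjugation. Let $\omega=e^{2\pi i/3}$, let
$f=(\frac32\phi)^{2/3}$ be positive on $\gamma_\infty^-$, and put
\[
 s=n^{2/3}f(z),\qquad
 \sigma=s^{1/4}e^{-i\theta/2}
 =n^{1/6}\Bigl(\frac{z-\zeta_+}{z-\zeta_-}f(z)\Bigr)^{1/4},
\]
\[
 \A(s)=-X\omega\Ai(\omega s)+Y\omega^2\Ai(\omega^2s).
\]

\begin{theorem}[{\cite[Theorem 2.12]{KM}}]\label{airy}
Let $\mathcal K$ be as above and $0<\delta<\min_{\mathcal K}y_0$. Then
\[
 \widehat P_n=\sqrt\pi\,i\,W\Bigl[\sigma\A(s)\bigl(1+O(1/n)\bigr)
 +\sigma^{-1}\A'(s)\bigl(1+O(1/n)\bigr)\Bigr],
\]
uniformly for $|z-\zeta_-|<\delta$, $(A,B)\in\mathcal K$ and $(A+B)n\notin\Z$.
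\end{theorem}

\section{Proof of Lemmas \ref{arcs} and \ref{strips}}

We construct the inverse of $\phi$. Take the closures of the six half-strips in
the table, with coordinate $\xi$. Glue I to VI, II to III and IV to V along the
real axis. Glue I to II and V to VI along their vertical sides. In these five
cases the gluing map is the identity. Finally, glue the vertical sides of III
and IV by $\xi\mapsto-\xi$. The total angle at the common vertex $\xi=0$ is
$3\pi$, and we use $\xi^{2/3}$ as a coordinate there.

The resulting surface has three ends, $\mathrm{I}\cup\mathrm{VI}$,
$\mathrm{IV}\cup\mathrm{V}$ and $\mathrm{II}\cup\mathrm{III}$, which we label
$\infty$, $1$ and $-1$. They are half-strips of widths
\[
 h_L+h_R=\pi\lambda_\infty,\qquad h_C+h_R=\pi\lambda_1,\qquad
 h_L+h_C=\pi\lambda_{-1}.
\]
So the coordinates $\tau=e^{-\xi/\lambda_\infty}$ and
$\tau=e^{\xi/\lambda_{\pm1}}$ map them onto half-disks. Add the three points
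$\tau=0$. We obtain a compact bordered Riemann surface made of six triangles
around a vertex, hence homeomorphic to a closed disk. By the uniformization
theorem it is conformally a closed disk. The ends occur in the positive order
$\infty,1,-1$, as these points do on the boundary of the lower half-plane.
Hence there is a conformal map $z$ onto the closed lower half-plane that sends
each end to its label.

The function $(d\xi/dz)^2$ is single-valued and analytic on $H$. It vanishes only
at the image of the vertex and is positive on the real line. By reflection it
extends to $\C\setminus\{\pm1\}$. Also by reflection, $t_p$ is an analytic
function of $\tau$ with a simple zero at $\tau=0$. Therefore
$\xi-\lambda_{\pm1}\log t_{\pm1}$ and $\xi+\lambda_\infty\log t_\infty$ are
analytic at $\pm1$ and $\infty$, respectively. It follows that
$(z^2-1)^2(d\xi/dz)^2$ is a quadratic polynomial with leading coefficient
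$\lambda_\infty^2$ and with values $A^2$ at $1$ and $B^2$ at $-1$. By
\eqref{Rsq} it equals $\lambda_\infty^2R^2$.

Thus the vertex goes to $\zeta_-$, and $\xi$ is a branch of \eqref{phi}. The
three vertical seams make up $\Gamma\cap H$, and the three horizontal seams make
up $\Gamma^\perp\cap H$. This proves Lemma \ref{arcs}. The seam between III and
IV is $\Gamma_C\cap H$. Off this seam $\xi$ is analytic, and
$d\xi/dz\sim\lambda_\infty/z$ at infinity. So $\xi=\phi$, which proves
Lemma \ref{strips}. \qed

\section{A differential system for Jacobi polynomials}

For all $\alpha,\beta$, the polynomial $y=P_n^{(\alpha,\beta)}$ satisfies
\cite[\S\S4.2, 4.22]{Szego}
\[
 (1-z^2)y''+\bigl[\beta-\alpha-(\alpha+\beta+2)z\bigr]y'
 +n(n+\alpha+\beta+1)y=0 .
\]
Put $D=(z^2-1)\,d/dz$, $\ell=\frac n2((A+B)z+A-B)$ and $\nu=n\lambda_\infty$.
For $y=\widehat P_n$ the equation reads
\[
 D^2y+2\ell Dy=\bigl(n^2(A+B+1)+n\bigr)(z^2-1)y .
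\]
Since $D(1/W)=\ell/W$, it follows from \eqref{Rsq} that $\psi=\widehat P_n/W$
solves
\begin{equation}\label{scalar}
 D^2\psi=\bigl(\nu^2R^2+\nu(z^2-1)\bigr)\psi .
\end{equation}
Now consider the system
\begin{equation}\label{system}
 u'=nMu,\qquad M=\frac{\lambda_\infty}{z^2-1}\,K,\qquad
 K=\begin{pmatrix}z-x_0&y_0\\y_0&x_0-z\end{pmatrix},
\end{equation}
that is, $Du=\nu Ku$. We have $K^2=R^2I$ and $DK=(z^2-1)\diag(1,-1)$, so the
first component of $u$ solves \eqref{scalar}. Because $y_0\ne0$, the first
component determines $u$. Both solution spaces have dimension two, so
\eqref{system} has a unique solution $\Psi$ on $H$ with first component
$\widehat P_n/W$. Since $M$ has trace zero, the determinant $[u,\tilde u]$ of
two solutions is constant.

The definition of $\theta$ gives
\begin{equation}\label{theta}
 \cos\theta=\frac{z-x_0}R,\qquad \sin\theta=\frac{y_0}R,\qquad
 \theta'=-\frac{y_0}{R^2}.
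\end{equation}
Hence $\theta$ is real on the real line. As $\int_\R y_0R^{-2}\,dx=\pi$, its
boundary value on $\Gamma_C$ from domain IV exceeds that from domain III by
$\pi$. With $v(\theta)=(\cos\frac\theta2,\sin\frac\theta2)^T$ we have
\begin{equation}\label{eigen}
 Mv(\theta)=\phi'v(\theta),\qquad
 Mv(\theta\pm\pi)=-\phi'v(\theta\pm\pi),\qquad
 [v(\theta),v(\theta+\pi)]=1 .
\end{equation}

\section{The recessive solutions}

Fix $\mathcal K$ and $\delta$. We may assume $\delta<\min_{\mathcal K}y_0$. Put
$H_\delta=\{z\in H:|z-\zeta_-|\ge\delta\}$. The constants $C$, the constants in
the $O$-terms, and the lower bound on $n$ will depend only on $\mathcal K$ and
$\delta$.

\subsection{Choice of variables}

For $p\in\{1,-1,\infty\}$, let $D_p$ be the closure in $H$ of the lower halves
of the four domains listed below. Define $\xi$ and $\vartheta$ on $D_p$ by
\[
\begin{array}{lll}
 p=1:&(\xi,\vartheta)=(\phi,\theta)\ \text{ in IV, V, VI},
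   &(\xi,\vartheta)=(-\phi,\theta+\pi)\ \text{ in III};\\[2pt]
 p=-1:&(\xi,\vartheta)=(\phi,\theta)\ \text{ in I, II, III},
   &(\xi,\vartheta)=(-\phi,\theta-\pi)\ \text{ in IV};\\[2pt]
 p=\infty:&(\xi,\vartheta)=(-\phi,\theta+\pi)\ \text{ in I, II, V, VI}.&
\end{array}
\]
In the first two rows, the second formula is the analytic continuation of the
first across $\Gamma_C$. By Lemma \ref{strips}, in all three cases $\xi$ maps
$D_p$ onto a horizontal strip slit along $[0,\infty)$, the two sides of the slit
being distinguished. The point $p$ lies at $\Re\xi=-\infty$, and the edges of the
strip correspond to the two real intervals adjacent to $p$. By \eqref{eigen},
$v(\vartheta)$ and $v(\vartheta+\pi)$ are eigenvectors of $M$ with eigenvalues
$\xi'$ and $-\xi'$.

\subsection{The estimate}

\begin{proposition}\label{recessive}
For each $p$ there is a solution $u_p$ of \eqref{system} on $H$ such that, on
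$D_p\cap H_\delta$,
\begin{equation}\label{vector}
 u_p=e^{n\xi}\bigl(v(\vartheta)+O(1/n)\bigr),
\end{equation}
and the first component of $u_p$ is
\begin{equation}\label{first}
 e^{n\xi}\cos(\vartheta/2)\bigl(1+O(1/n)\bigr).
\end{equation}
The vector $e^{-n\xi}u_p$ is real on $D_p\cap\R$.
\end{proposition}

\begin{proof}
\emph{Definition of $u_p$.} In the variable $t=t_p$ the system has the form
$t\,du/dt=n(M_0+M_1t+\cdots)u$, with real matrices $M_j$. The eigenvalues of
$M_0$ are $\pm\lambda_p$, and $v(\vartheta(p))$ is an eigenvector for
$\lambda_p$. None of $n\lambda_p+1,n\lambda_p+2,\dots$ is an eigenvalue of
$nM_0$. So the method of Frobenius gives a convergent solution
$t^{n\lambda_p}\bigl(v(\vartheta(p))+v_1t+\cdots\bigr)$ with real coefficients,
and it continues to all of $H$. Also $\xi-\lambda_p\log t$ is analytic at $p$,
with real derivative on the real line. Hence a constant multiple $u_p$ of this
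solution has the form
\begin{equation}\label{ansatz}
 u_p=e^{n\xi}\bigl(m_1v(\vartheta)+m_2v(\vartheta+\pi)\bigr),
\end{equation}
where $m_1,m_2$ are analytic at $p$, take the values $1,0$ there, and are real on
both adjacent intervals. Substitution in \eqref{system} gives
\begin{equation}\label{meq}
 \frac{dm_1}{d\xi}=km_2,\qquad \frac{dm_2}{d\xi}+2nm_2=-km_1,\qquad
 k=\frac12\frac{d\theta}{d\xi}=\pm\frac{y_0(z^2-1)}{2\lambda_\infty R^3}.
\end{equation}

\emph{The path.} The function $|\phi|$ is continuous in $(z,A,B)$ and vanishes
only at $\zeta_-$. Near each $q\in\{1,-1,\infty\}$ we have
$|\Re\phi|=-\lambda_q\log|t_q|+O(1)$, uniformly on $\mathcal K$. So there is an
$\varepsilon>0$, smaller than every $h_j$, with $|\xi|\ge\varepsilon$ on
$H_\delta$. On the set $|\xi|\ge\varepsilon/\sqrt2$ the point $z$ stays uniformly
away from $\zeta_-$. There $k$ is bounded, and $k=O(t_q)$ near each $q$. Since
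$\lambda_q<1$, on this set
\begin{equation}\label{kbound}
 |k|\le Ce^{-|\Re\xi|},\qquad |k|\le C\rho,\qquad\text{where }
 \rho=\min\bigl(1,e^{\Re\xi/\lambda_p}\bigr).
\end{equation}

Take a point of $D_p\cap H_\delta$. Starting from its image in the slit strip,
move to the left with slope $\pm1$, away from the real $\xi$-axis, until an edge
is reached. Then follow that edge to $\Re\xi=-\infty$. On the slanted part
$|\Re\xi|+|\Im\xi|$ does not decrease, and on the edge $|\xi|\ge\varepsilon$.
Thus \eqref{kbound} holds on the whole path. Moreover $\Re\xi$ and $\rho$ are
monotone along it, and $|d\xi|\le\sqrt2\,|d\Re\xi|$.

\emph{The inequality.} Integrating \eqref{meq} from $p$ along this path, we find
at each of its points
\[
 m_2(\xi)=-\int_{-\infty}^{\xi}e^{2n(\eta-\xi)}k(\eta)m_1(\eta)\,d\eta,\qquad
 m_1(\xi)=1+\int_{-\infty}^{\xi}k(\eta)m_2(\eta)\,d\eta .
\]
Let $\mu$ be the supremum of $|m_1|$ on the path, which is finite. By
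\eqref{kbound}, the first equation gives $|m_2|\le C\mu\rho/n$. The second then
gives $|m_1-1|\le C\mu/n$. Hence $\mu\le2$ for $n\ge2C$, and
\begin{equation}\label{mest}
 m_1=1+O(1/n),\qquad m_2=O(\rho/n).
\end{equation}
On $H_\delta$ the functions $e^{\pm i\theta}$ are bounded, and so are
$v(\vartheta)$ and $v(\vartheta+\pi)$. This proves \eqref{vector}.

The first component of \eqref{ansatz} is
$e^{n\xi}\cos(\vartheta/2)\bigl(m_1-m_2\tan(\vartheta/2)\bigr)$. By
\eqref{theta},
\[
 \tan(\vartheta/2)=\pm2y_0^{-1}R\sin^2(\vartheta/2)=O(1+|z|).
\]
Thus $\rho\tan(\vartheta/2)$ is bounded for bounded $z$. It is also bounded near
infinity: there $\rho=O(1/z)$ if $p=\infty$, while $\vartheta=\theta=O(1/z)$ if
$p=\pm1$. Now \eqref{first} follows from \eqref{mest}.
\end{proof}

\section{Asymptotics: proofs of the theorems}

\subsection{Normalization}

Put $E_+=e^{n\phi}v(\theta)$ and $E_-=e^{-n\phi}v(\theta+\pi)$. Their first
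components are $e^{n\phi}N_{11}$ and $-e^{-n\phi}N_{12}$. In each domain,
Proposition \ref{recessive} describes two of the three solutions. Their leading
terms $e^{n\xi}v(\vartheta)$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 &\mathrm{I,\ II}&\mathrm{III}&\mathrm{IV}&\mathrm{V,\ VI}\\ \hline
 u_{-1}&E_+&E_+&-E_-&\\
 u_1&&E_-&E_+&E_+\\
 u_\infty&E_-&&&E_-
\end{array}
\end{equation}
Evaluate $[u_{-1},u_\infty]$, $[u_{-1},u_1]$ and $[u_1,u_\infty]$ at real points
of domains I, III and VI, respectively. The exponentials cancel, so all three
constants are real and equal to $1+O(1/n)$. Therefore the solutions
\[
 U_1=[u_{-1},u_\infty]\,u_1,\qquad U_{-1}=[u_1,u_\infty]\,u_{-1},\qquad
 U_\infty=[u_{-1},u_1]\,u_\infty
\]
are pairwise independent and again satisfy the conclusions of
Proposition \ref{recessive}. Cramer's rule gives the exact relation
\begin{equation}\label{three}
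 U_1=U_{-1}+U_\infty .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Write $\Psi=\kappa U_1+\kappa'U_\infty$. Multiply the first components by
$e^{-n\phi}$ and let $z\to+\infty$, with $n$ fixed. The left side tends to $1$,
because $\widehat P_n$ is monic, and the term with $U_\infty$ tends to $0$. By
Proposition \ref{recessive}, $\kappa$ is real and $\kappa=1+O(1/n)$. Put
$x=-\kappa'/\kappa$ and $y=1-x$. Then \eqref{three} gives
\begin{equation}\label{reps}
 \kappa^{-1}\Psi=U_{-1}+yU_\infty=xU_{-1}+yU_1=U_1-xU_\infty .
\end{equation}

Use these three expressions on $J_L$, $J_C$ and $J_R$, respectively. On taking
first components and multiplying by $\kappa W$, each of them writes
$\widehat P_n$ as a sum of two terms. On the interval in question $\arg W$ is
constant, and so is $\Im\xi$ for each of the two solutions. Hence each term is a
constant times a real function. The two real functions are linearly independent,
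and $\widehat P_n$ is real. Taking imaginary parts, we conclude that
\emph{both terms are real}.

On $J_R$ we have $\Im\phi=h_R$, so the quotient of the two terms is a nonzero
real function times $xe^{-2inh_R}$. On $J_L$ we have $\Im\phi=-h_L$, and the
corresponding factor is $ye^{2inh_L}$. These factors must be real. Therefore
\[
 x\in e^{Bn\pi i}\,\R,\qquad y\in e^{-An\pi i}\,\R,\qquad x+y=1 .
\]
The two lines are distinct, since $(A+B)n\notin\Z$. Multiply $x+y=1$ by
$e^{An\pi i}$ and by $e^{-Bn\pi i}$, and take imaginary parts. This gives
\[
 x=X,\qquad y=Y,
\]
with $X,Y$ as in \eqref{XY}. It is the law of sines for the triangle with
vertices $0,x,1$.

Now use the first expression in \eqref{reps} in domains I and II, the second in
III and IV, and the third in V and VI. Inserting \eqref{first} and \eqref{table}
gives \eqref{formula} on $H_\delta$, with the stated coefficients and uniformity.

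On the real line the two factors $1+O(1/n)$ so obtained are real and nonzero.
Since both terms are real there, so are $b_+We^{n\phi}N_{11}$ and
$b_-We^{-n\phi}N_{12}$. These functions are analytic in the whole domain under
consideration. Like $\widehat P_n$, they therefore take conjugate values at
conjugate points. Conjugating \eqref{formula} proves it in the upper half of
each domain. \qed

\subsection{Proof of Theorem \ref{airy}}

We use the identity $\Ai(s)+\omega\Ai(\omega s)+\omega^2\Ai(\omega^2s)=0$. We
also use that, for $|\arg s|\le2\pi/3$ and $s\to\infty$,
\[
 \Ai(s)=\frac{s^{-1/4}e^{-\frac23s^{3/2}}}{2\sqrt\pi}\bigl(1+O(s^{-3/2})\bigr),
 \quad
 \Ai'(s)=-\frac{s^{1/4}e^{-\frac23s^{3/2}}}{2\sqrt\pi}\bigl(1+O(s^{-3/2})\bigr);
\]
see \cite[\S\S9.2, 9.7]{DLMF}.

By Section 3, $f$ is analytic in the lower half-plane, and its only zero is a
simple one at $\zeta_-$. Hence $\sigma$ is analytic and nonzero there. Put
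\[
 w_1=\omega^2\Ai(\omega^2s),\qquad w_{-1}=-\omega\Ai(\omega s),\qquad
 w_\infty=-\Ai(s),
\]
\[
 V_p=\sqrt\pi\begin{pmatrix}i\sigma&i\sigma^{-1}\\-\sigma&\sigma^{-1}\end{pmatrix}
 \begin{pmatrix}w_p\\dw_p/ds\end{pmatrix}.
\]
Then $V_1=V_{-1}+V_\infty$, and $[V_1,V_\infty]$ is a nonzero constant. By
\eqref{three} there is a matrix function $T$, analytic for
$|z-\zeta_-|\le\delta$, with $U_p=TV_p$ for all three values of $p$.

On $D_p$ the argument of the Airy function in $w_p$ lies in the sector
$|\arg|\le2\pi/3$. Since $\frac23s^{3/2}=n\phi$, the expansions above give
$V_p=e^{n\xi}\bigl(v(\vartheta)+O(1/n)\bigr)$ on the part of the circle
$|z-\zeta_-|=\delta$ in $D_p$. The same formula holds for $U_p$. At each point of
the circle, apply this to the two solutions listed in \eqref{table}. The
exponentials cancel, and we get $T=I+O(1/n)$ on the circle. By the maximum
principle this also holds inside.

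Finally, $\Psi=\kappa T(XV_{-1}+YV_1)$ by \eqref{reps}, and
$Xw_{-1}+Yw_1=\A$. The first component of this identity is
\[
 \frac{\widehat P_n}{W}=\sqrt\pi\,i\,\kappa
 \bigl[(T_{11}+iT_{12})\,\sigma\A(s)+(T_{11}-iT_{12})\,\sigma^{-1}\A'(s)\bigr],
\]
which proves the theorem. \qed

\end{document}
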